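\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\bb}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{{\bf Upper Bounds on the Mass of a Cosmological Black Hole Built by Mergers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Page has estimated that a sequence of equal-mass, nearly circular binary coalescences could build a black hole of up to $1.4\times10^{14}M_\odot$ by the present time. Starting from the standard hardening law calibrated by $N$-body simulations, I derive a much lower bound that holds for every merger tree and assumes no particular density profile. If the hosts have circular speeds at most $V$, such coalescences cannot build up mass at an average rate above $0.55\,V^4/(Gc)$. For $V=600$ km/s the maximum mass is $7.8\times10^{11}M_\odot$. It rises to $5.3\times10^{12}M_\odot$ if every host is also placed in a cluster core more than twice as dense as that of a typical massive cluster. Further bounds allow for accretion, for eccentric orbits, and for mergers that evade the hardening law. For the two classes of hosts, the gravitational wave strain from the coalesced circular binaries must decrease at observed periods beyond about 9\,700 and 32\,000 years.
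\end{abstract}

\newpage

A pair of supermassive black holes must give up most of its orbital angular momentum to its surroundings before gravitational radiation can bring it to coalescence \cite{BBR}. In a gas-poor galaxy it does so by ejecting stars, and work on the `final-parsec' problem has established how quickly this can happen \cite{Quinlan,MM,SK,VAM,Bonetti}. The time required limits how far black holes can grow by merging. Such a limit matters because luminous accretion is expected to end near $5\times10^{10}M_\odot$ for typical parameters \cite{King,IH}, whereas far heavier holes are being considered and searched for \cite{CKV,Lacki}. (For a related limit on growth in star clusters, see \cite{AGG}.)

Don Page \cite{Page} recently estimated this limit. For a binary of total mass $M$ and semimajor axis $a$, he wrote the hardening rate found by Milosavljevi\'c and Merritt \cite{MM} as
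\bb
S\equiv\left.\frac{d}{dt}\left(\frac1a\right)\right|_{\rm host}\approx\frac{c^2}{GMT},
\qquad T\approx210\ {\rm Gyr}.
\label{page}
\ee
He added gravitational radiation and summed the inspiral times of a sequence of circular equal-mass binaries. Setting the sum equal to the age of the universe gave a conjectured maximum of $1.4\times10^{14}M_\odot$. This uses Eq.\ (\ref{page}) six orders of magnitude above the mass at which it is normalized. I shall replace that extrapolation by an inequality involving only the mass that a host can hold within a given radius, and then maximize over all merger histories.

Let the influence radius $r_i$ enclose a mass $2M$ of the collisionless host (stars and dark matter). Sesana and Khan \cite{SK} found that binaries in simulated galaxy mergers harden at the rate $S=HG\rho/\sigma$, where the density $\rho$ and the one-dimensional velocity dispersion $\sigma$ are evaluated at $r_i$. Their $N$-body runs gave $H$ between 11 and 15. Scattering experiments, which correspond to a full loss cone, give $H\approx15$--$20$ \cite{SK,Bonetti}, and incomplete refilling of the loss cone lowers the rate \cite{VAM}. Particles of speed $w$ harden a hard binary in proportion to $1/w$ \cite{Quinlan}, and a Maxwellian has $\langle1/w\rangle=\sqrt{2/\pi}/\sigma$. I shall therefore call a merger {\it ordinary} if it satisfies the following three conditions.

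(i) The host is described by a spherical, isotropic distribution function $f(E)\ge0$ that does not increase with the energy $E$ per unit mass. The binary acts as a central point mass in its potential, and throughout the inspiral
\bb
S\le\sqrt{\frac\pi2}\,HGQ,\qquad Q\equiv\rho\,\langle1/w\rangle\big|_{r_i},\qquad H=20.
\label{law}
\ee

(ii) The host mass $M_h(r)$ within radius $r$ obeys
\bb
GM_h(r)\le V^2r+g_0r^2 .
\label{env}
\ee

(iii) The inspiral starts after both holes have formed and, as in \cite{Page}, with negligible $1/a$. The two masses stay fixed during it, and the eccentricity never exceeds some $e_m$.

The first term of Eq.\ (\ref{env}) is an isothermal galaxy of circular speed $V$. I take $V=600$ km/s, or $\sigma=V/\sqrt2=424$ km/s. This is close to the largest dispersion, $444\pm16$ km/s, found in a search for the most extreme galaxies \cite{Salviander}. The second term allows for a surrounding cluster, since the acceleration in a Navarro-Frenk-White halo \cite{NFW} is greatest at its center. The mean lensing profile of the massive CLASH clusters \cite{Umetsu} has mass $1.41\times10^{15}M_\odot$ and concentration 3.79 at redshift 0.34, which gives a central acceleration of about $4\times10^{-10}$ m\,s$^{-2}$. I shall use $g_0=0$ for {\it galactic hosts} and $g_0=10^{-9}$ m\,s$^{-2}$ for {\it cluster hosts}. Conditions (i)--(iii) are the physical inputs, and the bounds below are deduced from them.

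The first step is to show that $Q$ cannot be large unless $r_i$ is small, whatever the density profile. Let $\Phi(r)$ be the potential, and let $\psi(r)=\Phi(r_i)-\Phi(r)$. Then
\bb
Q=4\pi\int_{\Phi(r_i)}^\infty f\,dE,\qquad
\rho(r)=4\pi\int_{\Phi(r)}^\infty f\sqrt{2[E-\Phi(r)]}\,dE .
\label{Qrho}
\ee
Since $\Phi$ increases outward, $\rho$ cannot increase outward, so $M_h(r)\ge2M(r/r_i)^3$ for $r\le r_i$. Hence
\bb
\psi(r)\ge\int_r^{r_i}\frac{GM}{r'^2}\left(1+\frac{2r'^3}{r_i^3}\right)dr'
=GM\left(\frac1r-\frac{r^2}{r_i^3}\right).
\ee
With a bar denoting the volume average over $r\le r_i$, one has
\bb
\bar\psi\ge\frac{9}{10}\frac{GM}{r_i},\qquad \bar\rho=\frac{3M}{2\pi r_i^3}.
\label{bars}
\ee

A nonincreasing $f$ is a superposition, with nonnegative weights, of steps that equal 1 below some energy $\Phi(r_i)+\Delta$ and 0 above it. In the given potential, both $Q$ and $\bar\rho$ are linear in $f$. A step with $\Delta\le0$ adds nothing to $Q$ and a nonnegative amount to $\bar\rho$. A step with $\Delta>0$ adds $4\pi\Delta$ to $Q$, and to $\bar\rho$ it adds
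\bb
\frac{4\pi}{3}\,2^{3/2}\,\overline{(\Delta+\psi)^{3/2}}
\ge\frac{4\pi}{3}\,2^{3/2}(\Delta+\bar\psi)^{3/2}
\ge4\pi\Delta\sqrt{6\bar\psi}.
\ee
The first inequality is Jensen's, and the second compares the arithmetic and geometric means of $\Delta/2$, $\Delta/2$, and $\bar\psi$. Summing over the steps gives $\bar\rho\ge Q\sqrt{6\bar\psi}$. Equations (\ref{law}) and (\ref{bars}) then yield
\bb
S\le\alpha\sqrt{\frac{GM}{r_i^5}},\qquad
\alpha\equiv H\sqrt{\frac{5}{24\pi}}\approx5.15 .
\label{Sbound}
\ee
Little has been lost by leaving the profile free. A singular isothermal sphere with $\sigma^2=GM/r_i$ gives the coefficient $H/(2\pi)$, which is smaller by a factor of only 1.62.

This inequality shows where Eq.\ (\ref{page}) becomes too generous. That rate requires $r_i\le(\alpha T/c^2)^{2/5}(GM)^{3/5}$. Already at $M=10^{12}M_\odot$, the host would have to hold $2\times10^{12}M_\odot$ within 6.6 kpc, more than twice what Eq.\ (\ref{env}) permits even for a cluster host.

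By Eq.\ (\ref{env}), $r_i\ge R(M)$, where $R$ is the positive root of
\bb
V^2R+g_0R^2=2GM .
\label{R}
\ee
Thus $S\le S_m\equiv\alpha\sqrt{GM/R^5}$. With gravitational radiation included \cite{Peters}, and with $4\eta=4M_1M_2/M^2\le1$ for masses $M_1$ and $M_2$, the orbit obeys
\bb
\frac{d}{dt}\left(\frac1a\right)=S+\frac{b}{a^5},\qquad
b=\frac{16}{5}(4\eta)F(e)\frac{(GM)^3}{c^5},
\label{ode}
\ee
where
\bb
F(e)=\left(1+\frac{73}{24}e^2+\frac{37}{96}e^4\right)(1-e^2)^{-7/2}.
\label{F}
\ee
Let $F_m=F(e_m)$, and let $b_m$ be the value of $b$ for $4\eta=1$ and $e=e_m$. However $S$ and $e$ vary, the time to coalescence satisfies
\bb
t_c\ge\int_0^\infty\frac{du}{S_m+b_mu^5}=\frac{y_\infty}{S_m^{4/5}b_m^{1/5}},\qquad
y_\infty=\frac{\pi/5}{\sin(\pi/5)}\approx1.069,
\label{tc}
\ee
the integral being the one used in \cite{Page}. Substituting for $S_m$ and $b_m$ gives
\bb
t_c\ge F_m^{-1/5}\tau(M),\qquad
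\tau(M)\equiv\frac{AcR^2}{2GM},\qquad
A\equiv y_\infty\left(\frac{1152\pi^2}{5H^4}\right)^{1/5}\approx0.4566 .
\label{tau}
\ee
The scaling with $r_i^2/M$ is contained in the lifetime estimates of \cite{SK,VAM}. Equation (\ref{tau}) makes it a lower bound for all the hosts allowed here.

The two ends of the integral in Eq.\ (\ref{tc}) matter little. Stopping a circular inspiral at $a=6GM/c^2$ removes less than $10^{-6}$ of it at the masses found below. An initial phase of dynamical friction faster than Eq.\ (\ref{law}), down to say $a=R/16$, could save at most a time $16/(RS_m)$. This is less than one orbital period at $R$, and it is 2\% and 4\% of $\tau$ at the limiting masses for galactic and cluster hosts.

To see how $\tau$ depends on mass, define
\bb
\Gamma\equiv\frac{V^4}{4AGc}\approx0.548\,\frac{V^4}{Gc}
\approx56\left(\frac{V}{600\ {\rm km/s}}\right)^4M_\odot\,{\rm yr}^{-1}.
\label{Gamma}
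\ee
For $g_0=0$, one has $\tau=M/(2\Gamma)$. For $g_0>0$, setting $s=g_0R/V^2$ gives
\bb
M=\frac{V^4}{2Gg_0}\,s(1+s),\qquad
\tau=\frac{Ac}{g_0}\frac{s}{1+s},\qquad
\frac{d\tau}{dM}=\frac{1}{2\Gamma(1+s)^2(1+2s)}.
\label{param}
\ee
In both cases $\tau$ is increasing and concave, vanishes at $M=0$, and has slope at most $1/(2\Gamma)$. Therefore
\bb
\Theta(M)\equiv\sum_{j=0}^\infty\tau(M/2^j)=\tau(M)+\Theta(M/2)
\label{Theta}
\ee
is also increasing and concave, with $\Theta(0)=0$ and slope at most $1/\Gamma$.

Now consider any finite merger history that ends in a hole of mass $M$ at cosmic time $t$. The mass ratios are arbitrary, and any amount of mass may be radiated at each coalescence. The holes may accrete between inspirals. Let $m_a$ be the largest value, over single lines of descent, of the seed mass plus the mass accreted along that line. Also allow $K$ of the mergers to be {\it exceptional}, meaning that they need not obey any of (i)--(iii) and may take no time at all. These might be driven by gas, by a third hole \cite{Ryu}, or by a nearly radial orbit.

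Assign to each hole the weight $m=M'/(K'+1)$, where $M'$ is its mass and $K'$ is the number of exceptional mergers in its own history. Trace the final hole backward, at each merger following the progenitor of greater weight, labeled 1. The mass of that binary is
\bb
M_b=(K_1+1)m_1+(K_2+1)m_2\le(K_1+K_2+2)\,m_1 .
\ee
If the merger is exceptional, the remnant has $K'+1=K_1+K_2+2$, so its weight obeys $m\le m_1$. If the merger is ordinary, then $K'+1=K_1+K_2+1$, so $m\le2m_1$ and also $m\le M_b$. In that case Eqs.\ (\ref{tau}) and (\ref{Theta}) give
\bb
\Theta(m)=\tau(m)+\Theta(m/2)\le\tau(M_b)+\Theta(m_1)\le F_m^{1/5}t_c+\Theta(m_1).
\label{step}
\ee
A seed of mass $\delta$, or the accretion of a mass $\delta$, adds at most $\delta/\Gamma$ to $\Theta(m)$. The ordinary inspirals along one line of descent do not overlap, so their durations add up to at most $t$. Summing along the chosen line gives the main result,
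\bb
\Theta\left(\frac{M}{K+1}\right)\le F_m^{1/5}\,t+\frac{m_a}{\Gamma}.
\label{main}
\ee

Equation (\ref{step}) uses only the fact that $\tau$ increases with mass. For $K=0$ it is an equality for equal-mass mergers that take the least allowed time and radiate no mass. It therefore also proves, for any increasing $\tau$, that no merger tree is faster than the doubling sequence adopted in \cite{Page}.

For galactic hosts $\Theta=M/\Gamma$, and Eq.\ (\ref{main}) becomes
\bb
M\le(K+1)\left(m_a+F_m^{1/5}\,\Gamma t\right).
\label{linear}
\ee
The case treated in \cite{Page} has circular orbits, small seeds, no accretion, and $K=0$. With $t_0=13.8$ Gyr, the maximum mass in this case is
\bb
M_{\rm max}=\frac{V^4t_0}{4AGc}\approx7.8\times10^{11}\left(\frac{V}{600\ {\rm km/s}}\right)^4M_\odot
\qquad\mbox{(galactic hosts)},
\label{Mgal}
\ee
which is 180 times below the earlier estimate. A doubling sequence in isothermal hosts with $S=HG\rho/\sigma$ reaches a fraction $1.62^{-4/5}\approx0.68$ of this mass, so the bound cannot be lowered much without further physical input.

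For cluster hosts, $V^4/(2Gg_0)=4.88\times10^{11}M_\odot$ and $Ac/g_0=4.34$ Gyr. In the same case, Eq.\ (\ref{main}) reads
\bb
\sum_{j=0}^\infty\frac{s_j}{1+s_j}\le3.18,\qquad
s_j(1+s_j)=\frac{\mu}{2^j},\qquad \mu\equiv\frac{M}{4.88\times10^{11}M_\odot}.
\ee
For $\mu=12$, the first eight terms are 0.750, 0.667, 0.566, 0.451, 0.333, 0.225, 0.139, and 0.079, and their sum of 3.21 is already too large. Equality holds at $\mu\approx10.8$, so
\bb
M_{\rm max}\approx5.3\times10^{12}M_\odot\qquad\mbox{(cluster hosts)}.
\label{Mcl}
\ee
This is 26 times below the earlier estimate, even though every progenitor at every epoch has been granted an extreme galaxy inside a dense cluster core. It is more sensitive to the inputs than Eq.\ (\ref{Mgal}), because $\tau$ tends to the constant $Ac/g_0$ at large mass. Taking $g_0=4\times10^{-10}$ or $2\times10^{-9}$ m\,s$^{-2}$ gives $1.7\times10^{12}$ or $3.4\times10^{13}M_\odot$. For the same reason the cluster bound weakens rapidly with eccentricity.

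Any hole in a history may be treated as a seed, so conditions (i)--(iii) are needed only for the heavier binaries. Allowing holes of $m_a=5\times10^{10}M_\odot$ to form instantly, by any means, raises the two limits only to $8.3\times10^{11}$ and $6.3\times10^{12}M_\odot$. Exceptional mergers raise the bound only linearly in their number, although a single one can double a mass. With these seeds and otherwise circular binaries in galactic hosts, about 170 exceptional mergers would be needed to reach $1.4\times10^{14}M_\odot$.

The galactic bound also depends only weakly on eccentricity. If every binary has $e$ as high as 0.9 or 0.99, Eq.\ (\ref{Mgal}) is multiplied by $F_m^{1/5}=4.2$ or 21, giving $3.2\times10^{12}$ or $1.6\times10^{13}M_\odot$. By contrast, an estimate based on Eq.\ (\ref{page}) is multiplied by $F_m$ itself, which exceeds 1\,200 at $e=0.9$.

For galactic hosts one can even remove the ceiling $e_m$, at the price of a probabilistic statement. Fix a merger tree and its masses, with $K=0$. Suppose that the greatest eccentricities reached by its binaries are independent random variables obeying
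\bb
{\rm Prob}(1-e^2\le u)\le\kappa u\quad\mbox{for all }u>0.
\ee
The thermal distribution has $\kappa=1$, and a larger $\kappa$ allows an excess of nearly radial orbits. Define
\bb
M_e\equiv2\left(\frac{425}{96}\right)^{1/5}\kappa^{7/10}\,\Gamma t_0
\approx2.1\times10^{12}\,\kappa^{7/10}M_\odot ,
\ee
and suppose that neither seed formation nor accretion yields a mass above $M_e$. By Eq.\ (\ref{tau}), a binary of mass $M_b$ can coalesce within $t_0$ only if $F^{1/5}$ reaches $M_b/(2\Gamma t_0)$. Since $F\le(425/96)(1-e^2)^{-7/2}$, this has probability at most $(M_e/M_b)^{10/7}$. Every binary in the tree must coalesce, so the history is completed with probability at most $\Pi^{10/7}$, where
\bb
\Pi\equiv\prod_{\rm mergers}\min(1,M_e/M_b).
\ee

Measure masses in units of $M_e$, and define the nonincreasing function $q(n)$ to be 1 for $n\le1$ and $n\,4^{1-n}$ for $n\ge1$. Then $\Pi\le q(M/M_e)$, by induction on the tree. The claim is trivial for $M\le M_e$. A heavier hole is the remnant of a binary with masses $n_1\ge n_2$ and $n=n_1+n_2\ge M/M_e$, so it suffices to check that
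\bb
q(n_1)\,q(n_2)/n\le q(n).
\ee
If $n_2\ge1$, this says $4n_1n_2\le n^2$. If $n_1\ge1>n_2$, it says $4^{n_2}\le n^2/n_1$. That follows from $2^{n_2}\le1+n_2$ together with
\bb
\frac{n^2}{n_1}-(1+n_2)^2=(n_1-1)\left(1-\frac{n_2^2}{n_1}\right)\ge0 .
\ee
If $n_1<1$, it says $2^{n-1}\le n$, which holds for $1\le n\le2$. Therefore any such history with final mass $M\ge M_e$ has
\bb
{\rm Prob}(\mbox{completed by }t_0)\le\left(\frac{M}{M_e}\,4^{\,1-M/M_e}\right)^{10/7}.
\label{tail}
\ee
The power-law tail for one binary has become an exponential tail for the tree. For $\kappa=1$, the probability is below $2\times10^{-14}$ at $4\times10^{13}M_\odot$ and below $10^{-53}$ at $1.4\times10^{14}M_\odot$. Among $10^{12}$ such histories, chosen without regard to the eccentricities, the chance that even one yields $4\times10^{13}M_\odot$ is less than 2\%.

These bounds are only as reliable as the empirical inputs (\ref{law}) and (\ref{env}). They do not restrict primordial holes that are born heavier \cite{CKV}, which count here as seeds, and they do not determine how common exceptional mergers are.

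The lower maximum mass also shortens the period beyond which the gravitational wave background from coalesced binaries must decline, estimated as 96\,000 years in \cite{Page}. (The turnover that stellar hardening causes in the spectrum of a single binary is well known \cite{Sesana}.) As in \cite{Page}, take circular orbits, $K=0$, negligible $m_a$, and a constant $S$ during each inspiral. Here $S$ may differ between binaries and may lie anywhere below $S_m$. With $x=(b/S)^{1/5}/a$, Eq.\ (\ref{ode}) gives $\dot x\propto1+x^5$. Radiation takes over at $x=1$, where $a^4=bt_c/y_\infty$, so the emitted wave period there is
\bb
P_1=\pi\sqrt{\frac{a^3}{GM}}
=\pi\left(\frac{16(4\eta)\,t_c}{5y_\infty}\right)^{3/8}\left(\frac{GM}{c^3}\right)^{5/8}.
\label{P1}
\ee

These inspirals can last for gigayears, so the redshift $z$ changes during them. I shall use only two properties of the standard cosmology up to $t_0$: the Hubble rate ${\cal H}$ decreases, and ${\cal H}t\le1$. The second implies $1+z\le t_0/t$. A binary that coalesces at time $t$ has $t_c\le t$. By Eq.\ (\ref{main}) and the concavity of $\Theta$, it also has $M\le(t/t_0)M_{\rm max}$. It passes $x=1$ no earlier than $(y_1/y_\infty)t$, where $y_1=\int_0^1dx/(1+x^5)\approx0.888$. The powers of $t$ cancel, leaving for the observed period
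\bb
(1+z)P_1\le P_{\rm max}\equiv\pi\,\frac{y_\infty}{y_1}
\left(\frac{16\,t_0}{5y_\infty}\right)^{3/8}\left(\frac{GM_{\rm max}}{c^3}\right)^{5/8}.
\label{Pmax}
\ee

All waves from these binaries with longer observed periods were therefore emitted at $x<1$. A binary has luminosity $L\propto x^5$ and observed frequency $\nu\propto x^{3/2}/(1+z)$. Its contribution to the squared characteristic strain is proportional to $\nu^{-2}$ times the redshifted energy per unit $\ln\nu$ \cite{Phinney}, so
\bb
h_c^2\propto\frac{L}{(1+z)\,\nu^2\,d\ln\nu/dt}\propto\frac{(1+z)\,x^3}{{\cal H}x+\frac32\dot x}.
\ee
Let $k={\cal H}x/\dot x$. Since $x$ starts from zero and is convex in time, $0\le k\le{\cal H}t\le1$. For $x\le1$ one has $d\ln\dot x/d\ln x\le5/2$, and hence
\bb
\frac{d\ln h_c^2}{d\ln x}\ge3-k-\frac{k+15/4}{k+3/2}\ge\frac1{10}.
\ee
The last step holds because the middle expression is concave in $k$ and equals $1/2$ at $k=0$ and $1/10$ at $k=1$. Every binary's contribution thus decreases with increasing period beyond $P_{\rm max}$, and so does their sum, whatever the distribution of masses and merger times. Inserting Eqs.\ (\ref{Mgal}) and (\ref{Mcl}) into Eq.\ (\ref{Pmax}) gives
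\bb
P_{\rm max}\approx9\,700\ {\rm yr}\ \ \mbox{(galactic hosts)},\qquad
P_{\rm max}\approx32\,000\ {\rm yr}\ \ \mbox{(cluster hosts)}.
\ee
The strain from these coalesced binaries must therefore peak at a frequency above about 3.3 picohertz for galactic hosts, or 1.0 picohertz for cluster hosts.

\end{document}
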